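# A short proof of the Roueff–Rydén minimax theorem for mixing densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roueff and Rydén (2005) proved general minimax bounds for estimating the mixing density of a discrete mixture, and deduced the minimax rate for power series mixtures. We give short proofs of both results. For power series mixtures, the upper bound is Cauchy's coefficient estimate applied to a dual basis. Both lower bounds come from one uniformly bounded perturbation made of four Legendre polynomials. The argument works for every smoothness index $\alpha>0$, whereas the original theorem requires $\alpha\ge1$.

## 1. Statements and background

### 1.1 General discrete mixtures

Let $\nu$ be a $\sigma$-finite measure on $\Theta$. For each $\theta\in\Theta$, let $(\pi_k(\theta))_{k\ge0}$ be a probability mass function. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\nu)$. As in [RR], we assume that the $\pi_k$ are linearly independent elements of $L^1(\nu)\cap L^2(\nu)$.

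A *density* will mean a probability density in $L^2(\nu)$. For an unknown density $f$, we observe independent copies $X_1,\dots,X_n$ of a variable $X$ with
$$\mathbb P_f(X=k)=\langle f,\pi_k\rangle .$$
The minimax risk over a class $\mathcal F$ is
$$M_n(\mathcal F)=\inf_{\hat f}\ \sup_{\text{densities } f\in\mathcal F}\mathbb E_f\|\hat f-f\|^2 .$$

Put $V_m=\operatorname{span}(\pi_0,\dots,\pi_{m-1})$, with $V_0=\{0\}$, and $e_m(f)=\operatorname{dist}(f,V_m)$. For a positive decreasing sequence $u$, a number $C>0$ and an integer $r\ge0$, let
$$\mathcal C(u,C,r)=\{f:\ e_k(f)\le Cu_k\text{ for all }k\ge r\}.$$
The *projection estimator* $\hat f_{m,n}$ is the element of $V_m$ defined by
$$\langle \hat f_{m,n},\pi_k\rangle=\tfrac1n\,\#\{i:X_i=k\},\qquad 0\le k<m.$$
For $f_0\ge0$, write $\|g\|_{\infty,f_0}=\operatorname{ess\,sup}|g|/f_0$, with $0/0=0$.

**Theorem A** ([RR, Theorems 1 and 2]). *Let $f_0\in L^2(\nu)$ be nonnegative, let $\kappa>0$ and $m\ge r$, and put $\mathcal F=\{g\in\mathcal C(u,C,r):\|g\|_{\infty,f_0}\le\kappa\}$.*

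*(i) Suppose that $f_0$ is a density and $\kappa\le1$. Let $S_m\in(0,\infty]$ be the supremum of $\|g\|_{\infty,f_0}$ over unit vectors $g\in V_{m+2}\cap V_m^\perp$. Then*
$$M_n(f_0+\mathcal F)\ \ge\ \min(\kappa/S_m,\ Cu_{m+1})^2\ \mathbb P_{f_0}(X<m)^n .$$

*(ii) Let $G$ be the Gram matrix of $\pi_0,\dots,\pi_{m-1}$. Every density $f\in\mathcal F$ satisfies*
$$\mathbb E_f\|\hat f_{m,n}-f\|^2\le C^2u_m^2+\frac\kappa n\sum_{k<m}\langle f_0,\pi_k\rangle\,(G^{-1})_{kk}.$$

### 1.2 Power series mixtures

Let $Z(\theta)=\sum_{k\ge0}a_k\theta^k$ have positive coefficients, $a_0=1$, and radius of convergence $R\in(0,\infty]$. Let $\nu$ be Lebesgue measure on $[a,b]$, where $0\le a<b<R$, and put
$$\pi_k(\theta)=\frac{a_k\theta^k}{Z(\theta)},\qquad \gamma=\frac{2+a+b}{b-a},\qquad \lambda=\gamma+\sqrt{\gamma^2+1}.$$

Two families of smoothness classes appear, both indexed by $\alpha>0$. The first is $\mathcal C(\mathbf u^\alpha,C,r)$, where $\mathbf u^\alpha_k=(k+1)^{-\alpha}$.

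For the second, let $q=\lfloor\alpha\rfloor+1$ and $\varphi(\theta)=\sqrt{(\theta-a)(b-\theta)}$. The Ditzian–Totik modulus of smoothness is
$$\omega(f,t)=\sup_{0<\tau\le t}\Big\|\sum_{i=0}^q(-1)^i\binom qi f\big(\cdot+(i-q/2)\tau\varphi(\cdot)\big)\Big\|,$$
where the sum is taken to be zero if an argument leaves $[a,b]$. Set
$$\widetilde{\mathcal C}(\alpha,C)=\{f:\ \|f\|\le C,\ \ \omega(f,t)\le Ct^\alpha\text{ for all }t>0\}.$$

Consider the following conditions on integer sequences $m_n\to\infty$ and $m_n'\to\infty$:
$$\frac{\lambda_1^{2m_n}}{n}\max_{0\le k<m_n}\frac{b^k}{a_k}\to0\quad\text{for some }\lambda_1>\lambda, \tag{U}$$
$$w_n:=n\sum_{k\ge m_n'}\int_a^b\pi_k\to0. \tag{L}$$

**Theorem B** ([RR, Theorem 3], extended to all $\alpha>0$). *Let $\alpha>0$ and $C>0$.*

*(a) If $r\ge0$ and (U) holds, then, uniformly over densities $f\in\mathcal C(\mathbf u^\alpha,C,r)$,*
$$\mathbb E_f\|\hat f_{m_n,n}-f\|^2\le C^2m_n^{-2\alpha}(1+o(1)).$$

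*(b) If $r\ge1$ and (L) holds, then*
$$M_n\big(\mathcal C(\mathbf u^\alpha,C,r)\big)\ge C^2(m_n')^{-2\alpha}(1+o(1)).$$

*(c) Suppose that $C>1/\sqrt{b-a}$, that (U) and (L) hold, and that $\liminf m_n/m_n'>0$. Then $M_n(\widetilde{\mathcal C}(\alpha,C))\asymp m_n^{-2\alpha}$, and $\hat f_{m_n,n}$ attains this rate.*

### 1.3 Previous results

Zhang [Z] studied kernel estimators for these mixtures. Hengartner [H] and Loh and Zhang [LZ] studied polynomial estimators and proved rate optimality for integer smoothness indices.

Roueff and Rydén [RR] proved Theorem A and Theorem B(a), and stated B(b) and B(c) for $\alpha\ge1$. Their proof of B(b) uses $\alpha>1$, just after their equation (51). At $\alpha=1$ it gives the bound with $C$ replaced by the minimum of $C$ and a constant depending on the model.

I know of no other proof of Theorem B. Rebafka and Roueff [ReR] carry the method over to continuous observations, reusing the coefficient estimate in the appendix of [RR]. Lee and Kennedy [LK] treat the related problem of pointwise estimation in binomial mixtures.

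### 1.4 What is new

The contribution is a simpler proof. We keep the two standard statistical principles used in [RR], namely two-point comparison and the bias–variance decomposition. The supporting arguments change as follows.

| Step | In [RR] | Here |
|---|---|---|
| General lower bound | Adjoint operators on signed measures and $L^1$–$L^\infty$ duality (Propositions 1–2, Lemmas 1–2) | The same two alternatives, compared by a finite sum |
| Variance | A second estimator, two orthogonal systems and a three-term recurrence (§5.1, Appendix) | Cauchy's estimate for the dual basis |
| Positivity of the alternatives | Nikolskii's inequality, which costs a factor $m$ | An explicit bounded perturbation |
| Passing between the two families of classes | A multiplier theorem for moduli of smoothness (Proposition 7) | Truncation of a Taylor series |

The factor $m$ in the third row causes the restriction on $\alpha$ in [RR]. Removing it gives B(b) for $0<\alpha\le1$ and B(c) for $0<\alpha<1$.

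The analytic inputs are the orthogonality of Legendre polynomials and Laplace's integral for them. Part B(c) also uses the classical Ditzian–Totik theorem, as [RR] does, to translate the definition of $\widetilde{\mathcal C}$. No result of [RR] is used.

## 2. Two elementary bounds, and Theorem A

**Lemma 1.** *If $f_0+g$ and $f_0-g$ are densities and $g\perp V_m$, then every estimator satisfies*
$$\max_{f=f_0\pm g}\mathbb E_f\|\hat f-f\|^2\ \ge\ \|g\|^2\,\mathbb P_{f_0}(X<m)^n.$$

*Proof.* Since $g\perp V_m$, each sample in $\{0,\dots,m-1\}^n$ has the same probability under $f_0+g$, $f_0-g$ and $f_0$. At each such sample,
$$\tfrac12\|\hat f-f_0-g\|^2+\tfrac12\|\hat f-f_0+g\|^2\ge\|g\|^2 .$$
Multiply by the common probability and sum over these samples. ∎

Let $\psi_0,\dots,\psi_{m-1}$ be the basis of $V_m$ dual to $\pi_0,\dots,\pi_{m-1}$, so that $\langle\psi_k,\pi_l\rangle=\delta_{kl}$ for $k,l<m$.

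**Lemma 2.** *Every density $f$ satisfies*
$$\mathbb E_f\|\hat f_{m,n}-f\|^2\le e_m(f)^2+\frac1n\sum_{k<m}\langle f,\pi_k\rangle\|\psi_k\|^2 .$$

*Proof.* Put $\psi_k=0$ for $k\ge m$. Then $\hat f_{m,n}=\frac1n\sum_i\psi_{X_i}$. Its mean is $\sum_{k<m}\langle f,\pi_k\rangle\psi_k$, which is the orthogonal projection of $f$ on $V_m$. Its variance is at most $\frac1n\mathbb E_f\|\psi_X\|^2$. ∎

**Proof of Theorem A.** (i) The space $V_{m+2}\cap V_m^\perp$ is two-dimensional and lies in $L^1(\nu)$. It therefore contains a unit vector $g$ with $\int g\,d\nu=0$. Let $\varepsilon=\min(\kappa/S_m,Cu_{m+1})$, which we may assume is positive.

We have $|\varepsilon g|\le\kappa f_0\le f_0$ almost everywhere, so $f_0\pm\varepsilon g$ are densities. Moreover, $e_k(\varepsilon g)\le\varepsilon\le Cu_k$ for $k\le m+1$, and $e_k(\varepsilon g)=0$ for $k\ge m+2$. Hence $\pm\varepsilon g\in\mathcal F$, and Lemma 1 gives the claim.

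(ii) The dual basis has Gram matrix $G^{-1}$, so $\|\psi_k\|^2=(G^{-1})_{kk}$. Apply Lemma 2 and use $f\le\kappa f_0$. ∎

## 3. Proof of Theorem B

Let $\mathcal P_k$ be the space of polynomials of degree less than $k$, with $\mathcal P_0=\{0\}$, and put $E_k(f)=\operatorname{dist}(f,\mathcal P_k)$. Note that
$$V_k=\{p/Z:p\in\mathcal P_k\},\qquad 1\le Z\le Z(b)\ \text{ on }[a,b].$$
The letter $K$ denotes positive constants depending only on $Z,a,b,\alpha,C$.

Let $L_j$ be the Legendre polynomial of degree $j$ on $[a,b]$. It satisfies $L_j\perp\mathcal P_j$ and $\|L_j\|^2=(b-a)/(2j+1)$. For every complex $\theta$, Laplace's integral [S, §4.8] gives
$$L_j(\theta)=\frac1\pi\int_0^\pi\zeta^j\,ds,\qquad \zeta=x+i\sqrt{1-x^2}\,\cos s,\qquad x=\frac{2\theta-a-b}{b-a}, \tag{1}$$
with either choice of the square root.

### 3.1 Proof of (a)

On the circle $|\theta|=1$ we have $|x|\le\gamma$, so $|\zeta|\le\lambda$ and $|L_j|\le\lambda^j$. Let $p=\sum_l p_l\theta^l\in\mathcal P_m$. Cauchy's coefficient estimate, followed by Cauchy–Schwarz in the Legendre basis, gives
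$$|p_k|\le\max_{|\theta|=1}|p(\theta)|\le\|p\|\Big(\sum_{j<m}\frac{2j+1}{b-a}\lambda^{2j}\Big)^{1/2}\le Km\lambda^m\|p\|.$$

Take $p=Z\psi_k$, where $k<m$. Then $\psi_k=\sum_l(p_l/a_l)\pi_l$, so duality gives
$$\|\psi_k\|^2=\frac{p_k}{a_k}\le\frac{Km\lambda^m}{a_k}\|\psi_k\|.$$
Thus $\|\psi_k\|\le Km\lambda^m/a_k$. Also $\langle f,\pi_k\rangle\le a_kb^k$ for every density $f$. Lemma 2 now yields
$$\mathbb E_f\|\hat f_{m,n}-f\|^2\le e_m(f)^2+\frac{Km^3\lambda^{2m}}{n}\max_{k<m}\frac{b^k}{a_k}.$$
For $f\in\mathcal C(\mathbf u^\alpha,C,r)$ and $m=m_n\ge r$, the first term is at most $C^2m^{-2\alpha}$. By (U), the second is $O(m^3(\lambda/\lambda_1)^{2m})=o(m^{-2\alpha})$. ∎

### 3.2 Taylor truncation

Fix $\beta\in(b,R)$, and put $\rho=b/\beta<1$ and $A=Z(\beta)^2$. For $F=Z$ or $F=Z^2$, let $F_j\in\mathcal P_j$ be the sum of the first $j$ terms of its power series. The coefficients are positive, so
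$$0\le F-F_j\le \rho^jF(\beta)\le A\rho^j\quad\text{on }[a,b]. \tag{2}$$
Let $h\in\mathcal P_k$. Approximate $hF/Z$ by $hF_j/Z\in V_{k+j}$, and approximate $hZ$ by $hZ_j\in\mathcal P_{k+j}$. This gives
$$\max\{e_{k+j}(h),\ e_{k+j}(Zh),\ E_{k+j}(Zh)\}\le A\rho^j\|h\|\qquad(j\ge0). \tag{3}$$

### 3.3 The perturbation

Fix an integer $d\ge4$ with $A\rho^{d-4}\le1$.

**Lemma 3.** *For every sufficiently large $m$ there is a function $g\perp V_m$ with $\int g=0$, $\|g\|=1$, $\|g\|_\infty\le K$, and*
$$\max\{e_k(g),E_k(g)\}\le\Big(\frac{m+d+1}{k+1}\Big)^\alpha\qquad\text{for all }k\ge0. \tag{4}$$

*Proof.* Put $D_j=L_j-L_{j+2}$. We first check that $\|D_j\|_\infty=O(j^{-1/2})$, a classical inequality of Stieltjes (see [S, Chapter VII]). For $\theta\in(a,b)$, put $y=\sqrt{1-x^2}$ in (1). Then
$$|\zeta|^2=1-y^2\sin^2s,\qquad |1-\zeta^2|=y\,\big|y(1+\cos^2s)-2ix\cos s\big|\le2y.$$
Since $\sin s\ge2s/\pi$ on $[0,\pi/2]$, we get, for $j\ge1$,
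$$|D_j(\theta)|\le\frac1\pi\int_0^\pi|1-\zeta^2|\,|\zeta|^j\,ds\le\frac{4y}{\pi}\int_0^\infty e^{-2jy^2s^2/\pi^2}ds=\sqrt{2\pi/j}. \tag{5}$$

Choose a unit vector $(v_0,v_1)\in\mathbb R^2$ such that $h=v_0D_m+v_1D_{m+1}$ satisfies the single linear condition $\int Zh=0$. Define
$$g=\frac{Zh}{\|Zh\|}.$$
For $k<m$ we have $\langle Zh,\pi_k\rangle=a_k\int h(\theta)\theta^k\,d\theta=0$, so $g\perp V_m$. The four Legendre polynomials in $h$ are orthogonal, so
$$\|Zh\|^2\ge\|h\|^2\ge\frac{b-a}{2m+3}.$$
Together with (5), this gives $\|g\|_\infty\le K$.

It remains to prove (4). Put $N=m+d$. For $k\le N$, (4) follows from $\|g\|=1$. For $k=N+j$ with $j\ge0$, apply (3) to $h\in\mathcal P_{m+4}$. Once $m$ is so large that $\rho\le e^{-\alpha/(N+1)}$, we obtain
$$\max\{e_k(g),E_k(g)\}\le A\rho^{d-4+j}\le\rho^j\le\Big(1+\frac j{N+1}\Big)^{-\alpha}=\Big(\frac{N+1}{k+1}\Big)^\alpha.\qquad∎$$

Taking the differences $D_j$ cancels the peaks of the Legendre polynomials at the endpoints. A related device appears in [LK], where a block of Legendre polynomials is multiplied by a polynomial vanishing at the endpoints.

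For the original range $\alpha\ge1$, even (5) can be omitted. Taking $h=v_0L_m+v_1L_{m+1}$ and using $|L_j|\le1$ on $[a,b]$ gives $\|g\|_\infty=O(\sqrt m)$. The proofs below need only $\|g\|_\infty=o(m^\alpha)$.

### 3.4 Proof of (b)

Let $f_0$ be any continuous, strictly positive density on $[a,b]$, and fix $\delta>0$. Take $g$ from Lemma 3 with $m=m_n'$, and set
$$f_\pm=f_0\pm\varepsilon g,\qquad \varepsilon=\delta\,(m+d+1)^{-\alpha}. \tag{6}$$
These are densities for large $n$, because $\int g=0$ and $\|\varepsilon g\|_\infty\to0$. By (L),
$$\mathbb P_{f_0}(X<m)^n\ge1-n\,\mathbb P_{f_0}(X\ge m)\ge1-\|f_0\|_\infty w_n\to1.$$
Lemma 1 therefore gives
$$M_n(\{f_+,f_-\})\ge\delta^2(m_n')^{-2\alpha}(1+o(1)). \tag{7}$$

Now choose $\delta=C$ and $f_0=\pi_0/\int\pi_0\in V_1$. For every $k\ge1$, (4) gives
$$e_k(f_\pm)=\varepsilon\, e_k(g)\le C(k+1)^{-\alpha}.$$
Thus $f_\pm\in\mathcal C(\mathbf u^\alpha,C,r)$, and (7) proves (b). ∎

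### 3.5 Proof of (c)

The direct and inverse theorems of Ditzian and Totik [DT, Theorems 7.2.1 and 7.2.4] (see also [DL, §8.7]) give the following standard equivalence for $f\in L^2[a,b]$, with constants depending only on $\alpha,a,b$:
$$\|f\|+\sup_{t>0}t^{-\alpha}\omega(f,t)\ \asymp\ \sup_{k\ge0}\,(k+1)^\alpha E_k(f). \tag{8}$$

*Upper bound.* Let $f\in\widetilde{\mathcal C}(\alpha,C)$, and let $h$ be its orthogonal projection on $\mathcal P_k$. By (3) and (8),
$$e_{2k+1}(f)\le e_{2k}(f)\le \|f-h\|+e_{2k}(h)\le E_k(f)+A\rho^k\|f\|\le K(k+1)^{-\alpha}.$$
Hence $\widetilde{\mathcal C}(\alpha,C)\subseteq\mathcal C(\mathbf u^\alpha,C',0)$ for some $C'$. By (a), the risk of $\hat f_{m_n,n}$ is $O(m_n^{-2\alpha})$ uniformly over the densities in this class.

*Lower bound.* In (6), take $f_0=1/(b-a)$. Finite differences annihilate constants, so (4) and (8) give
$$\omega(f_\pm,t)=\varepsilon\,\omega(g,t)\le K\delta t^\alpha\qquad(t>0).$$
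Choose $\delta=C/K$. For large $n$ we also have $\|f_\pm\|\le(b-a)^{-1/2}+\varepsilon\le C$, so $f_\pm\in\widetilde{\mathcal C}(\alpha,C)$. Since $m_n'=O(m_n)$, (7) gives a lower bound of order $m_n^{-2\alpha}$. ∎

This completes the proof of Theorem B.

## 4. Two consequences

We finish by checking (U) and (L) in the main applications of [RR]. The first result is their Proposition 8, which they prove separately for finite and infinite $R$. One argument covers both cases.

**Corollary 1.** *Suppose that $a_{k+l}\le c_0a_ka_l$ for some $c_0$ and all $k,l\ge0$. Then there are a sequence $m_n\to\infty$ satisfying (U) and an integer $\eta\ge1$ such that $m_n'=\eta m_n$ satisfies (L). Thus Theorem B(c) applies for every $\alpha>0$.*

*Proof.* Put $\Lambda=5\lambda^2$. For $n\ge\Lambda$, let $m=m_n$ be the largest positive integer with
$$\Lambda^m\max_{k<m}b^k/a_k\le n.$$
Then $m_n\to\infty$, and (U) holds with $\lambda_1=2\lambda$.

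By maximality, $n<\Lambda^{m+1}b^k/a_k$ for some $k\le m$. The hypothesis gives $\pi_{k+l}\le c_0a_kb^k\pi_l$, and (2) gives $\sum_{l\ge j}\pi_l\le A\rho^j$. Therefore, on $[a,b]$,
$$n\sum_{l\ge\eta m}\pi_l\le c_0A\Lambda^{m+1}b^{2k}\rho^{\eta m-k}\le c_0A\Lambda\,\big(\Lambda\max(1,b)^2\rho^{\eta-1}\big)^m.$$
This tends to zero if $\eta$ is large enough. ∎

The second result is asymptotic minimax efficiency in the Poisson case, obtained for $\alpha>1$ in [RR, Corollary 2].

**Corollary 2.** *Let $a_k=1/k!$ and $\ell_n=\log n/\log\log n$. For all $\alpha>0$, $C>0$ and $r\ge1$,*
$$M_n\big(\mathcal C(\mathbf u^\alpha,C,r)\big)\sim C^2\ell_n^{-2\alpha}.$$
*The estimator $\hat f_{\lfloor\ell_n\rfloor,n}$ attains this risk asymptotically, including the constant.*

*Proof.* Take $m=\lfloor\ell_n\rfloor$ and any $\lambda_1>\lambda$. The logarithm of the expression in (U) is at most
$$m\log m-\log n+O(m)\le-m\log\log\log n+O(m)\to-\infty.$$
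Theorem B(a) gives the upper bound.

For the lower bound, fix $\eta>1$ and take $m'=\lceil\eta\ell_n\rceil$. We have $\sum_{k\ge m'}\pi_k\le b^{m'}/m'!$ and $\log(m'!/b^{m'})\sim\eta\log n$, so (L) holds. Apply Theorem B(b) and let $\eta\downarrow1$. ∎
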